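# A short proof that probabilistic Łukasiewicz unification is nullary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaminio and Ugolini proved that the probability logic FP(Ł,Ł) has nullary unification type: a certain problem has a cofinal chain of unifiers of order type ω. We give a short elementary proof of both the symbolic and the algebraic form of this theorem. The chain is explicit: its $n$-th member adds $n$ probabilities and wraps the sum around the boundary of the unit square. We also reprove their encoding of FP(Ł,Ł) in Łukasiewicz logic directly from the axioms, by addition with carries. The only theorems imported into the proof are the completeness of propositional Łukasiewicz logic and the description of polytopes by linear inequalities.

## 1. Previous results and what is new

Marra and Spada [MS] proved that unification in Łukasiewicz logic Ł is nullary. Their problem is $x_1\vee\neg x_1\vee x_2\vee\neg x_2=\top$, which defines the boundary of the square. Their chain of unifiers comes from longer and longer spirals above that boundary. The proof uses Ghilardi's algebraic theory of unification, the duality between finitely presented MV-algebras and rational polyhedra, results of Cabrer and Mundici on projective MV-algebras, and lifts to the universal cover of the circle.

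Ugolini [U] adapted the spirals to Wajsberg hoops. Abbadini and Spada [AS] proved that Ł remains nullary when the number of variables is bounded by any $n\ge2$. They work with cubes in place of general projective objects, and use the duality and regular triangulations.

The logic FP(Ł,Ł) was introduced in [FG]. Its nullarity is the final theorem of Flaminio and Ugolini [FU, §6.3], and theirs is the only proof I know. It takes the Marra–Spada chain as given and adds four ingredients:

1. an encoding of FP(Ł,Ł) in Ł [FU, Theorem 4.3], obtained from Flaminio's completeness proof [F] through hyperreal-valued states and partial embeddings;
2. a characterization of coherent sets by projectivity;
3. a probabilistic version of Ghilardi's theorem;
4. a transfer of the chain from the spirals to their convex hulls.

The results reproved here are those of [FU]. What is new is the proof, which rests on two observations.

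* **The sum $y_1+\dots+y_n$ replaces the $n$-th spiral.** A function with values in $[0,n]$ is the sum of its $n$ slices of height one, and these slices are the substitution that proves cofinality. This removes the duality, projectivity, triangulations and ingredients 2–4. The Marra–Spada theorem becomes a by-product instead of an input.
* **Addition with carries replaces hyperreal states.** Every valid integer linear inequality between events follows from finitely many probability axioms, by repeated use of $a+b=(a\oplus b)+(a\odot b)$. This proves ingredient 1 without using [F].

I keep from [MS] the unification problem and the idea of comparing unifiers by how far they wind around the square. Treating modal atoms as propositional variables goes back to [HGE]. The carry identity is the one behind Mundici's good sequences [CDM, Ch. 2]. Lemma 2 is classical, and its proof is included for completeness.

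## 2. Definitions and statement

**Łukasiewicz logic.** Terms are built from variables by $\oplus,\neg,\bot$. They are evaluated in $[0,1]$ by $a\oplus b=\min(1,a+b)$, $\neg a=1-a$ and $\bot=0$. The derived connectives have the values
$$\top=1,\qquad a\odot b=\max(0,a+b-1),\qquad a\to b=\min(1,1-a+b),\qquad a\leftrightarrow b=1-|a-b|,$$
and $\vee,\wedge$ are max and min. Note that
$$a+b=(a\oplus b)+(a\odot b).\tag{1}$$
A *term map* on $C\subseteq[0,1]^k$ is a map each of whose coordinates is given on $C$ by a term. For real $t$, put $\langle t\rangle=\min(1,\max(0,t))$.

We use two textbook facts.

**(A)** *Completeness of Ł* [H, §3.2]. For finite $\Gamma$, we have $\Gamma\vdash_{\text{Ł}}\psi$ if and only if every $[0,1]$-valuation that gives value 1 to all of $\Gamma$ gives value 1 to $\psi$.

**(B)** *Minkowski–Weyl* [S]. The convex hulls of finite subsets of $\mathbb Q^k$, called rational polytopes, are exactly the bounded solution sets of finite systems of non-strict linear inequalities with integer coefficients.

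**The logic FP(Ł,Ł).** An *event* is a term in propositional variables. A *modal formula* is a term in the *atoms* $P(\varphi)$, where $\varphi$ is an event. The calculus has the axioms of Ł and modus ponens, both for events and for modal formulas, together with:

* (P1) $\neg P(\varphi)\leftrightarrow P(\neg\varphi)$;
* (P2) $P(\varphi\to\psi)\to(P(\varphi)\to P(\psi))$;
* (P3) $P(\varphi\oplus\psi)\leftrightarrow\big((P(\varphi)\to P(\varphi\odot\psi))\to P(\psi)\big)$;
* (N) from the event $\varphi$, infer $P(\varphi)$.

Write $\Phi\equiv\Psi$ for $\vdash_{FP}\Phi\leftrightarrow\Psi$. A modal formula is *over* a finite set $E$ of events if all its atoms are $P(\varphi)$ with $\varphi\in E$.

**Unification** [FU, §§4, 6.1]. A *probabilistic substitution on $E$* is a map $\sigma$ from $\{P(\varphi):\varphi\in E\}$ to modal formulas such that $\Phi\equiv\Psi$ implies $\sigma\Phi\equiv\sigma\Psi$ for all $\Phi,\Psi$ over $E$. It *unifies* an identity $\Phi=\Psi$ over $E$ if $\sigma\Phi\equiv\sigma\Psi$.

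Let $E_\sigma$ be the set of events whose atoms occur in the values of $\sigma$. For unifiers $\sigma,\tau$ on $E$, write $\sigma\sqsubseteq\tau$ ("$\tau$ is more general") if there is a probabilistic substitution $\delta$ on $E_\tau$, with values over $E_\sigma$, such that $\sigma P(\varphi)\equiv\delta\tau P(\varphi)$ for all $\varphi\in E$. This is a preorder, since probabilistic substitutions preserve $\equiv$ and can be composed. If some solvable problem has no maximal unifier, the unification type is *nullary*.

**The chain.** Let $B$ be the boundary of $[0,1]^2$. It is the set on which $x_1\vee\neg x_1\vee x_2\vee\neg x_2$ equals 1. Let $w:\mathbb R\to B$ have period 4, be affine between consecutive integers, and satisfy
$$w(0)=(0,0),\quad w(1)=(1,0),\quad w(2)=(1,1),\quad w(3)=(0,1).$$
It induces a homeomorphism $\mathbb R/4\mathbb Z\to B$. For $n\ge1$ define
$$w_n:[0,1]^n\to B,\qquad w_n(y)=w(y_1+\dots+y_n).$$
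Proposition 3(a) below gives terms $a_n,b_n$ in $n$ variables with $w_n=(a_n,b_n)$.

**Theorem 1.** *Consider the problem*
$$\mathcal I:\qquad P(x_1)\vee\neg P(x_1)\vee P(x_2)\vee\neg P(x_2)=\top .$$
*For distinct propositional variables $y_1,y_2,\dots$, define $\sigma_n$ by*
$$P(x_1)\mapsto a_n(P(y_1),\dots,P(y_n)),\qquad P(x_2)\mapsto b_n(P(y_1),\dots,P(y_n)).$$
*Then:*

1. *each $\sigma_n$ is a unifier of $\mathcal I$;*
2. *every unifier $\sigma$ of $\mathcal I$ satisfies $\sigma\sqsubseteq\sigma_n$ for some $n$;*
3. *$\sigma_m\sqsubseteq\sigma_n$ if and only if $m\le n$.*

*Thus the unifiers of $\mathcal I$ have a cofinal chain of order type $\omega$, and FP(Ł,Ł) has nullary unification type. The algebraic unifiers of $\mathcal I$, recalled in §5, also have a cofinal chain of order type $\omega$.*

## 3. Term maps into the boundary of the square

Call $F:C\to\mathbb R$ a *$\mathbb Z$-function* if it is continuous and there is a finite set $L$ of affine functions with integer coefficients such that, at each point of $C$, $F$ agrees with some member of $L$.

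The next lemma is McNaughton's theorem [McN] for convex domains. The proof combines the max–min representation of piecewise linear functions [O] with a standard recursion [CDM, §3.1].

**Lemma 2.** *Let $C\subseteq[0,1]^k$ be nonempty and convex. A function $F:C\to[0,1]$ is given by a term if and only if it is a $\mathbb Z$-function.*

*Proof.* Terms give $\mathbb Z$-functions, by induction.

For the converse, first let $\ell$ be affine with integer coefficients. Write $\ell=c+z_1+\dots+z_m$, where $c\in\mathbb Z$ and each $z_j$ is some $x_i$ or $1-x_i$. We have $\langle c\rangle\in\{0,1\}$, and
$$\langle t+z\rangle=(\langle t\rangle\oplus z)\odot\langle t+1\rangle\qquad(t\in\mathbb R,\ z\in[0,1]),$$
as one checks for $t\le-1$, for $-1\le t\le0$ and for $t\ge0$. By induction on $m$, the function $\langle\ell\rangle$ is given by a term.

Now let $F$ be a $\mathbb Z$-function, with $L$ as in the definition, and let $x\ne y$ in $C$. Over the segment from $x$ to $y$, the graph of $F$ is a broken line with pieces from $L$. Some piece meets the chord joining the endpoints and has slope at most that of the chord. Indeed, take the first piece or, if that one rises above the chord, the first piece to come back to it. The corresponding $\ell\in L$ satisfies $\ell(x)\ge F(x)$ and $\ell(y)\le F(y)$.

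Hence, with $L_x=\{\ell\in L:\ell(x)\ge F(x)\}$, the function $\min_{\ell\in L_x}\ell$ is at most $F$ on $C$ and equals $F$ at $x$. Therefore, on $C$,
$$F=\langle F\rangle=\max_{x\in C}\ \min_{\ell\in L_x}\ \langle\ell\rangle .$$
There are only finitely many sets $L_x$, so this is given by a term. ∎

**Proposition 3.**

(a) *Each $w_n$ is a term map.*

(b) *If $C\subseteq[0,1]^k$ is nonempty, compact and convex, then every term map $f:C\to B$ equals $w_n\circ d$ for some $n$ and some term map $d:C\to[0,1]^n$.*

(c) *There is a term map $d:[0,1]^m\to[0,1]^n$ with $w_m=w_n\circ d$ if and only if $m\le n$.*

*Proof.* (a) The coordinates of $w_n$ are $\mathbb Z$-functions, so Lemma 2 applies. Explicitly, if $e_j$ is a term for $\langle y_1+\dots+y_n-j\rangle$, one can take
$$a_n=\bigvee_{j=0}^{n}(e_{4j}\wedge\neg e_{4j+2}),\qquad b_n=\bigvee_{j=0}^{n}(e_{4j+1}\wedge\neg e_{4j+3}).$$

(b) Since $C$ is convex, $f=w\circ F$ for some continuous $F:C\to\mathbb R$. We recall the usual argument. Identify $B$ with $\mathbb R/4\mathbb Z$ and fix $p\in C$. By uniform continuity, if $N$ is large then for all $x\in C$ each difference
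$$f\big(p+\tfrac jN(x-p)\big)-f\big(p+\tfrac{j-1}N(x-p)\big),\qquad 1\le j\le N,$$
has a representative in $(-1,1)$. This representative is unique and continuous in $x$. Let $F(x)$ be the sum of these $N$ numbers and a fixed representative of $f(p)$.

As $C$ is compact, after adding a multiple of 4 we have $0\le F\le n$ for some integer $n\ge1$. Slice $F$ by putting
$$d_j=\langle F-(j-1)\rangle\quad(1\le j\le n),\qquad\text{so that}\qquad F=d_1+\dots+d_n .$$
Then $f=w_n\circ d$. It remains to see that each $d_j$ is given by a term.

Where $j-1\le F\le j$, the equation $(f_1,f_2)=w\circ F$ shows that $d_j$ equals $f_1$, $f_2$, $1-f_1$ or $1-f_2$, according as $j$ is $1$, $2$, $3$ or $0$ modulo 4. Elsewhere $d_j$ is 0 or 1. Since $d_j$ is continuous, it is a $\mathbb Z$-function, and Lemma 2 applies.

(c) If $m\le n$, take $d(y)=(y,0,\dots,0)$. Conversely, suppose $w_m=w_n\circ d$. Then $\sum_{j\le n}d_j(y)-\sum_{i\le m}y_i$ is continuous on $[0,1]^m$ with values in $4\mathbb Z$, so it is constant. Thus the range of $\sum_j d_j$ is an interval of length $m$. This range lies in $[0,n]$, so $m\le n$. ∎

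By (A), the unifiers of $x_1\vee\neg x_1\vee x_2\vee\neg x_2=\top$ in Ł are, up to provable equivalence, the term maps from cubes to $B$. So Proposition 3 already proves the theorem of Marra and Spada, including the cofinal chain.

## 4. Provability is truth on a polytope

An *assessment* is an arbitrary function $s$ from events to $[0,1]$. It evaluates modal formulas by giving $P(\varphi)$ the value $s(\varphi)$, and it *satisfies* those of value 1. If $s(\varphi\odot\psi)\le s(\varphi)$, then $s$ satisfies (P3) for $\varphi,\psi$ exactly when
$$s(\varphi\oplus\psi)=\min\big(1,\ s(\varphi)+s(\psi)-s(\varphi\odot\psi)\big).\tag{2}$$

Fact (A) applies only to finite sets of premises, while there are infinitely many probability axioms. The next lemma supplies the finiteness we need.

**Lemma 4 (carrying).** *Let $r\in\mathbb Z$, and let $\gamma_1,\dots,\gamma_m$ be events with $\gamma_1+\dots+\gamma_m\ge r$ under every valuation. There is a finite set $\Delta$ of modal theorems of FP(Ł,Ł) such that every assessment $s$ satisfying $\Delta$ has $s(\gamma_1)+\dots+s(\gamma_m)\ge r$.*

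*Proof.* For any events $\varphi,\psi$, the formula $P(\varphi\odot\psi)\to P(\varphi)$ is a theorem, by (N) and (P2). By (2), this theorem and one instance of (P3) force
$$s(\varphi)+s(\psi)\ \ge\ s(\varphi\oplus\psi)+s(\varphi\odot\psi).\tag{3}$$

We use induction on $r$. For $r\le0$, take $\Delta=\emptyset$. Let $r\ge1$, so that $m\ge1$. Define partial sums and carries by
$$\pi_1=\gamma_1,\qquad \pi_j=\pi_{j-1}\oplus\gamma_j,\qquad \kappa_j=\pi_{j-1}\odot\gamma_j\qquad(2\le j\le m).$$
Under every valuation, (1) gives $\sum\gamma_j=\pi_m+\sum\kappa_j$, and $\pi_m=\min(1,\sum\gamma_j)=1$. Hence $P(\pi_m)$ is a theorem, by (A) and (N), and $\sum\kappa_j\ge r-1$ under every valuation.

Let $\Delta$ consist of $P(\pi_m)$, the finite set given by induction for the $\kappa_j$, and the theorems that force (3) for the pairs $(\pi_{j-1},\gamma_j)$. If $s$ satisfies $\Delta$, then
$$\sum s(\gamma_j)\ \ge\ s(\pi_m)+\sum s(\kappa_j)\ \ge\ 1+(r-1)=r.\qquad∎$$

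The *coherent set* of $E=\{\varphi_1,\dots,\varphi_k\}$ is
$$C_E=\operatorname{conv}\{(\varphi_1(v),\dots,\varphi_k(v)) : v\text{ a valuation}\}\subseteq[0,1]^k .$$
For $E=\emptyset$ it is a point. By induction on terms, the cube of valuations of the variables in $E$ is a finite union of rational polytopes on each of which all $\varphi_i$ are affine with integer coefficients. So $C_E$ is a rational polytope. In particular, it equals the closed convex hull used in [FU].

A modal formula over $E$ defines a function on $C_E$, by reading $P(\varphi_i)$ as the $i$-th coordinate.

**Theorem 5 (encoding).** *Let $\Phi,\Psi$ be modal formulas over $E$. Then $\Phi\vdash_{FP}\Psi$ if and only if $\Psi=1$ at every point of $C_E$ where $\Phi=1$. In particular, $\Phi\equiv\Psi$ if and only if $\Phi$ and $\Psi$ define the same function on $C_E$.*

*Proof.* Suppose $\Phi\vdash_{FP}\Psi$. Each point of $C_E$ is $(s(\varphi_1),\dots,s(\varphi_k))$ for an assessment of the form $s(\varphi)=\sum_j\lambda_j\varphi(v_j)$, a finite convex combination of valuations. Averaging (1) and the relations
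$$\neg a=1-a,\qquad (a\to b)\le1-a+b,\qquad a\odot b\le a$$
shows that $s$ satisfies (P1), (P2) and, by (2), also (P3). Suppose $s$ satisfies $\Phi$. By induction along a derivation from $\Phi$, every event in it is a tautology and every modal formula in it is satisfied by $s$. So $s$ satisfies $\Psi$.

For the converse, use (B) to describe $C_E$ by finitely many inequalities $\sum_i c_it_i\ge b$ with $c_i,b\in\mathbb Z$. Given one of them, list $c_i$ copies of $\varphi_i$ for each $c_i>0$, and $|c_i|$ copies of $\neg\varphi_i$ for each $c_i<0$. Under every valuation, the listed events have sum at least $b+\sum_{c_i<0}|c_i|$. By Lemma 4 and (P1), finitely many theorems force $\sum_i c_is(\varphi_i)\ge b$.

Doing this for each inequality gives a finite set $\Delta$ of theorems that forces $(s(\varphi_1),\dots,s(\varphi_k))\in C_E$. By hypothesis, every assessment satisfying $\Delta\cup\{\Phi\}$ then satisfies $\Psi$. By (A), with the atoms as variables, $\Psi$ is derivable from $\Delta\cup\{\Phi\}$. Hence $\Phi\vdash_{FP}\Psi$.

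For the last assertion, take premise $\top$ and conclusion $\Phi\leftrightarrow\Psi$. ∎

*Remark.* This is the equivalence of conditions (1) and (3) in [FU, Theorem 4.3]. The other two conditions there are standard reformulations. Let $\chi_E$ be any term that equals 1 exactly on $C_E$, for example the conjunction of the terms $\langle1-b+\sum_i c_it_i\rangle$. Let $\bullet$ replace atoms by variables. By (A), the condition of Theorem 5 says that $\chi_E,\Phi^\bullet\vdash_{\text{Ł}}\Psi^\bullet$. Since MV-algebras are the algebraic semantics of Ł, this says that the corresponding quasi-equation holds in all MV-algebras.

## 5. Proof of Theorem 1

**Symbolic unifiers.** If $E$ consists of distinct propositional variables, then $C_E$ is the whole cube. By Theorem 5, any equivalence $\Phi\equiv\Psi$ over $E$ is then an instance of a tautology of Ł, and so it survives every substitution. Thus *every* map from the atoms of such an $E$ to modal formulas is a probabilistic substitution. We apply this to $\{x_1,x_2\}$ and to $\{y_1,\dots,y_n\}$. The latter set is $E_{\sigma_n}$, because $w_n$ depends on all its arguments.

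A substitution $\sigma$ on $\{x_1,x_2\}$ defines a term map
$$f_\sigma=(\sigma P(x_1),\sigma P(x_2)):\ C_{E_\sigma}\to[0,1]^2,$$
and $f_{\sigma_n}=w_n$. By Theorem 5 and the preceding paragraph:

* $\sigma$ unifies $\mathcal I$ if and only if $f_\sigma$ takes its values in $B$;
* $\sigma\sqsubseteq\sigma_n$ if and only if $f_\sigma=w_n\circ d$ for a term map $d:C_{E_\sigma}\to[0,1]^n$. The coordinates of $d$ correspond to the formulas $\delta P(y_j)$.

Assertions 1, 2 and 3 are now parts (a), (b) and (c) of Proposition 3. Every unifier lies below some $\sigma_n$, hence strictly below $\sigma_{n+1}$. So no unifier is maximal, and the type is nullary.

**Algebraic unifiers.** For a rational polyhedron $X\subseteq[0,1]^k$, let $M(X)$ be the MV-algebra of functions $X\to[0,1]$ given by terms. This is the algebra $\mathrm{Free}(k)/X$ of [FU]. An *algebraic unifier* of $\mathcal I$ is a homomorphism $h$ from $M(B)$ to a coherent MV-algebra, that is, up to isomorphism, to some $M(C_E)$. One writes $h\preceq h'$ if $h=g\circ h'$ for some homomorphism $g$.

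Given $h:M(B)\to M(C_E)$, put $f=(h(x_1),h(x_2))$. This term map takes its values in $B$, because $h$ preserves the identity $x_1\vee\neg x_1\vee x_2\vee\neg x_2=\top$. Since $x_1,x_2$ generate $M(B)$, we have $h(t)=t\circ f$ for all $t$. Likewise, the homomorphisms $M([0,1]^n)\to M(C_E)$ are exactly the maps $t\mapsto t\circ d$, where $d:C_E\to[0,1]^n$ is a term map.

Define algebraic unifiers $h_n:M(B)\to M([0,1]^n)$ by $h_n(t)=t\circ w_n$. Then $h\preceq h_n$ if and only if $f=w_n\circ d$ for some term map $d$. By Proposition 3, the $h_n$ form a cofinal chain of order type $\omega$. ∎
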